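\documentclass[11pt]{article}
\usepackage{amsmath, amsthm, amsfonts}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\X}{\mathcal{X}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\pt}{\mathrm{pt}}
\newcommand{\ov}{\overline}
\newcommand{\gw}[1]{\langle #1 \rangle}
\newcommand{\heading}[1]{\bigskip\centerline{\bf #1}\nopagebreak\bigskip}

\begin{document}

\title{\Large THE CREPANT RESOLUTION CONJECTURE FOR FLAGS\\ MODULO AN INVOLUTION, BY COUNTING SIX LINES}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\ZZ_2$ act on the manifold $F$ of flags in $\CC^3$ by orthogonal complement. We give a short proof of Gillam's theorem that $[F/\ZZ_2]$ and the crepant resolution $Y$ of $F/\ZZ_2$ satisfy the genus zero Crepant Resolution Conjecture of Bryan and Graber. The small quantum cohomology of $Y$ is read off from the six lines through a general point of a determinantal cubic threefold. When the exceptional quantum parameter is $-1$, it agrees with that of the orbifold and is semisimple. An argument with commuting matrices then identifies the full potentials. No localization, multiple cover formula or Hodge integral is used.
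\end{abstract}

\section{Introduction}

Give $\CC^3$ a non-degenerate symmetric bilinear form, which we may take to be the dot product. Then $(A_1\subset A_2)\mapsto(A_2^\perp\subset A_1^\perp)$ is an involution of the flag manifold $F$. Let $\X:=[F/\ZZ_2]$. The coarse space $F/\ZZ_2$ has a curve of $A_1$ singularities, and its crepant resolution $Y$ is a $\PP^1$-bundle over $\PP^2$. W.~D.~Gillam \cite{G} proved that $\X$ and $Y$ satisfy the Crepant Resolution Conjecture of J.~Bryan and T.~Graber \cite{BG}. Our aim is to prove this more simply.

We use Gillam's bases $S_0,\dots,S_5$ of $H^*_{orb}(\X)$ and $T_0,\dots,T_5$ of $H^*(Y)$, recalled in Sections~\ref{s:orb} and~\ref{s:y}. With $s=\sum s_jS_j$ and $t=\sum t_jT_j$ inserted $n$ times, the genus zero potentials are
$$F^{\X}=\sum_{n,\beta}\frac{1}{n!}\gw{s,\dots,s}^\beta q^{S_1\cdot\beta},\qquad F^Y=\sum_{n,\beta}\frac{1}{n!}\gw{t,\dots,t}^\beta q_1^{T_1\cdot\beta}q_2^{T_2\cdot\beta}.$$
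We omit the unstable terms, meaning those with $n<3$ and no positive power of $q$ or $q_2$.

\begin{thm}[Gillam]\label{main}
Each coefficient of $F^Y$, as a power series in $t_0,\dots,t_5,q_2$, is a rational function of $q_1$ which is regular at $q_1=-1$, and\footnote{The entry for $t_4$ is misprinted as $3s_3+is_4$ in \cite[\S6]{G}. The factor $1/2$ is dictated by the ring isomorphism of \cite[\S5]{G}.}
$$F^Y\Bigl(s_0,\,-is_2,\,s_1+is_2,\,-6s_3-\tfrac{3i}{2}s_4,\,3s_3+\tfrac{i}{2}s_4,\,3s_5,\,-1,\,-q\Bigr)=F^{\X}(s_0,\dots,s_5,q).$$
\end{thm}

The proof in \cite{G}, the only earlier one we know, rests on two infinite families of obstruction bundle integrals. Those on $Y$ are found from jump lines, torus localization and the Aspinwall-Morrison formula. Those on $\X$ are the hyperelliptic Hodge integrals of \cite{FP}. That proof also tabulates all $3$-point invariants on both sides. A closely related theorem, for $[\operatorname{Sym}^2\PP^2]$, is due to J.~Wise \cite{W}. Here we count only unobstructed curves of degree one, and both families of integrals come out as consequences. From Gromov-Witten theory we need deformation invariance, WDVV, and the Dimension, Fundamental Class and Divisor Axioms, the last for untwisted divisors only \cite{AGV,CK}.

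In Section~\ref{s:orb} we rederive Gillam's three basic invariants of $\X$ and observe that its small quantum cohomology is semisimple. In Section~\ref{s:y} we deform $Y$ so that the exceptional surface is replaced by finitely many curves, a device familiar from Calabi-Yau threefolds \cite{Wi}. We then count the lines through a general point. The answer, $6=1+4+1$, appears in the work of B.~Hassett and Y.~Tschinkel \cite[\S4]{HT}. In Section~\ref{s:gwy} this count determines the small quantum cohomology of $Y$. The four WDVV equations used there are equivalent to Gillam's, but the multiple cover series is now one of the unknowns. Section~\ref{s:change} matches the two rings.

Section~\ref{s:higher} passes to the full potentials. The analytic continuation comes from the divisor-moving argument of \cite{KM,R}; reconstruction serves a similar purpose for flops in \cite{LLW}. The equality comes from B.~Dubrovin's principle that a Frobenius manifold is determined at a semisimple point \cite{D}, which was applied to crepant resolutions in \cite{CIT}. At our point, multiplication by $c_1$ has repeated eigenvalues, a case treated in \cite{CDG,C}. Neither principle is new, but we prove directly the forms we need.

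\section{Orbifold Quantum Cohomology of $\X$}\label{s:orb}

Cohomology has complex coefficients, and $|\alpha|$ denotes complex degree. Sending a flag to $(A_1,A_2^\perp)$ gives
$$F=\{(v,w)\in\PP^2\times\PP^2: v\cdot w=0\},$$
with $\ZZ_2$ exchanging the factors. Let $p_1,p_2$ be the hyperplane classes. The fixed locus is a conic $\Delta$ in the diagonal and has age $1$, so $H^*_{orb}(\X)$ is the sum of $H^*(F)^{\ZZ_2}$ and of $H^*(\Delta)$ shifted by $1$. The first summand has basis
$$S_0=1,\qquad S_1=p_1+p_2,\qquad S_3=S_1^2=3p_1p_2,\qquad S_5=S_1^3.$$
The second has as basis the unit $S_2$ and the point class $S_4$. The pairing $(\ ,\ )$ is $\frac12\int_F$ on the first summand and $\frac12\int_\Delta$ on the second. Put
\begin{equation}\label{basisX}
H=S_1,\qquad D=iS_2,\qquad h=S_3/3,\qquad d=-2iS_4,\qquad \pt=S_5/3.
\end{equation}
Then the basis dual to $1,H,D,h,d,\pt$ is $\pt,h,d,H,D,1$. Invariants with an odd number of twisted insertions vanish. Since $\int_FS_1^3=6$ and $\int_\Delta S_1=4$, in degree zero we have $\gw{H,H,H}^0=3$ and $\gw{H,D,D}^0=-2$.

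As $c_1=2H$, an invariant $\gw{\alpha_1,\dots,\alpha_n}^\beta$ vanishes unless $2H\cdot\beta=\sum(|\alpha_j|-1)$. We therefore lose nothing by setting $q=1$ and writing $\gw{\cdots}:=\sum_\beta\gw{\cdots}^\beta$. The Divisor Axiom gives
\begin{equation}\label{euler}
\gw{2H,\alpha_1,\dots,\alpha_n}=\sum_j(|\alpha_j|-1)\,\gw{\alpha_1,\dots,\alpha_n}\qquad(n\geq3).
\end{equation}
The small quantum product is defined by $(\alpha_1\star\alpha_2,\alpha_3)=\gw{\alpha_1,\alpha_2,\alpha_3}$.

\heading{Maps of degree one}

A genus zero stable map to $\X$ with $H\cdot\beta=1$ is an equivariant map $f:\tilde\Sigma\to F$ of bidegree $(1,1)$. Here $\tilde\Sigma$ is a double cover of a genus zero curve $\Sigma$, branched over the twisted markings and possibly over nodes. We claim that
\begin{equation}\label{three}
\gw{\pt}=2,\qquad \gw{h,h}=1,\qquad \gw{d,d}=-4.
\end{equation}

Without twisted markings the cover is trivial, and exactly one sheet maps onto a fiber of the first projection $F\to\PP^2$. So we are counting these fibers. The class $\pt$ pulls back to two points of $F$, and each lies on one fiber. The class $h=p_1p_2$ pushes forward to a line in $\PP^2$, and two lines meet once. This gives the first two numbers.

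Now take two twisted markings, mapping to distinct points $(v,v),(w,w)\in\Delta$. Only one component of $\Sigma$ has positive degree. A contracted tree attached to it would carry both markings by stability, which is impossible. Hence $\Sigma\cong\PP^1$ and $\tilde\Sigma\cong\PP^1$. The first projection identifies $\tilde\Sigma$ with the line through $v$ and $w$, and the involution fixes these two points, so
$$f[y:z]=(yv+zw,\;yv-zw).$$
This map does land in $F$, because $v\cdot v=w\cdot w=0$. It is an embedding, so it has no automorphisms. It is unobstructed, because $TF$ is globally generated. Thus $\gw{S_4,S_4}=1$, which gives the third number.

\heading{The multiplication table}

We obtain
\begin{equation}\label{tableX}
\begin{array}{lll}
H\star H=3h+2, \quad& H\star h=\pt+H, \quad& D\star h=2D,\\
H\star D=-2d, & H\star d=-4D, & D\star d=\pt+2H,\\
D\star D=-2h-2. & &
\end{array}
\end{equation}
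Indeed, the products with $H$ follow from \eqref{three} and the Divisor Axiom. By dimension and parity, the others have the form $D\star D=-2h+\kappa$, $D\star h=\lambda D$ and $D\star d=\pt+\lambda H$, where $\kappa=\gw{D,D,\pt}$ and $\lambda=\gw{D,h,d}$. The identities
\begin{equation}\label{assoc}
D\star(H\star H)=H\star(H\star D),\qquad D\star(H\star D)=H\star(D\star D)
\end{equation}
read $3\lambda+2=8$ and $-2\lambda=\kappa-2$, so $\lambda=2$ and $\kappa=-2$.

The table expresses $h,d,\pt$ as polynomials in $H,D$, and it implies the two relations in
\begin{equation}\label{ring}
\CC[H,D]/(2H^2+3D^2+2,\;D^3+6D).
\end{equation}
This ring has dimension $6$, so it is the small quantum ring. It is \emph{semisimple}, since the relations have six distinct solutions: two with $D=0$, $H^2=-1$, and four with $D^2=-6$, $H^2=8$.

\section{The Crepant Resolution $Y$}\label{s:y}

Call a $5$-dimensional space $\Lambda$ of $3\times3$ matrices \emph{good} if $\Lambda\xi=\CC^3$ for every vector $\xi\neq0$. This is an open condition. For good $\Lambda$ put
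$$Y_\Lambda:=\{(M,\xi)\in\PP\Lambda\times\PP^2:M\xi=0\},\qquad Z_\Lambda:=\{\det M=0\}\subset\PP\Lambda\cong\PP^4.$$
The $Y_\Lambda$ are $\PP^1$-bundles over $\PP^2$, and they form a smooth projective family over a connected base. The projection $r:Y_\Lambda\to Z_\Lambda$ is onto, and it is an isomorphism over the matrices of rank $2$. Let $T_1,T_2$ be the hyperplane classes of $\PP^2$ and $\PP\Lambda$. As $Y_\Lambda$ is cut out by three divisors of class $T_1+T_2$, we have $K_{Y_\Lambda}=-2T_2=r^*K_{Z_\Lambda}$ and
\begin{equation}\label{numbers}
T_1^3=0,\qquad T_1^2T_2=1,\qquad T_1T_2^2=T_2^3=3.
\end{equation}

The space $\Lambda_0$ of traceless symmetric matrices is good. Otherwise there would be nonzero $\xi,\eta$ with $\eta^TM\xi=0$ for all $M\in\Lambda_0$. Then $\xi\eta^T+\eta\xi^T$ would be a scalar matrix, whereas it has rank $1$ or $2$.

A singular conic is an unordered pair of lines, so $(v,w)\mapsto vw^T+wv^T$ induces a bijective morphism $F/\ZZ_2\to Z_{\Lambda_0}$. This is the chordal cubic model of \cite[\S3]{G}. The cubic is smooth off the curve of rank $1$ matrices, hence normal, so the bijection is an isomorphism. Thus $Y:=Y_{\Lambda_0}$ is a crepant resolution of $F/\ZZ_2$. It is the one in \cite{G}: its fiber over $\xi$ is the projectivized traceless part of $\operatorname{Sym}^2(\xi^\perp)$.

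Complete $T_1,T_2$ to a basis of $H^*(Y)$ by $T_0=1$, $T_3=T_1^2$, $T_4=T_1T_2$ and $T_5=T_1^2T_2$. Put
\begin{equation}\label{basisY}
H=T_2,\qquad D=T_1-T_2,\qquad h=T_4-2T_3,\qquad d=T_4-3T_3,\qquad \pt=T_5.
\end{equation}
By \eqref{numbers}, the basis dual to $1,H,D,h,d,\pt$ is again $\pt,h,d,H,D,1$, and
$$H^3=3,\qquad H^2D=0,\qquad HD^2=-2,\qquad D^3=3.$$
We write a curve class as $(a,b)=(T_1\cdot\beta,\,T_2\cdot\beta)$. Effective classes have $a,b\geq0$.

\heading{Lines through a general point}

\begin{lem}\label{lines}
The invariant $\gw{\pt}^{a,1}$ of $Y$ equals $1,4,1$ for $a=0,1,2$, and it vanishes for $a>2$.
\end{lem}

\begin{proof}
By deformation invariance we may compute on $Y_\Lambda$ for general $\Lambda$. Then $\Lambda$ and its transpose are good. Also $\PP\Lambda$ meets the rank $1$ locus $\PP^2\times\PP^2\subset\PP^8$ transversely, in finitely many points. Near such a point, eliminating a nonzero entry of $M$ leaves a $2\times2$ matrix whose entries are local coordinates on $\PP\Lambda$. So these are double points of the irreducible cubic $Z_\Lambda$, and $Z_\Lambda$ is not a cone with one of them as vertex.

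Hence the lines of $Z_\Lambda$ through a very general point $m$ avoid these points. The stable maps to $Y_\Lambda$ through $m$ with $b=1$ are therefore exactly the lifts of these lines. A rational curve through a very general point of a smooth complex projective variety is free, that is, the tangent bundle pulls back to a globally generated bundle \cite[II.3.11]{K}. So the space of $1$-pointed maps is smooth of the expected dimension $3$ at these maps, and evaluation is \'etale there. Its fiber is the scheme of lines through $m$, which is cut out in $\PP^3$ by equations of degrees $1$, $2$ and $3$. Thus there are six lines, each counting once.

On such a line let $a$ and $a^*$ be the degrees of the maps $M\mapsto\ker M$ and $M\mapsto\ker M^T$ to $\PP^2$. The line has class $(a,1)$. As $M$ has constant rank $2$, there is an exact sequence
$$0\to\OO(-a)\to\OO^3\xrightarrow{\,M\,}\OO(1)^3\to\OO(1+a^*)\to0,$$
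so $a+a^*=2$. Exactly one of the six lines has $a=0$, namely the fiber of $Y_\Lambda\to\PP^2$ through $m$. By transposition, exactly one has $a^*=0$. The other four have $a=1$.
\end{proof}

\section{Gromov-Witten Theory of $Y$}\label{s:gwy}

Again $c_1=2H$, so homogeneous insertions determine $b$. We set
$$\gw{\alpha_1,\dots,\alpha_n}:=\sum_{a,b}\gw{\alpha_1,\dots,\alpha_n}^{a,b}\,x^{a-b}\in\CC((x)),$$
which amounts to putting $q_1=x$ and $q_2=x^{-1}$, and we define $\star$ as before. WDVV and \eqref{euler} hold for these series. Since $D\cdot\beta=a-b$, the Divisor Axiom says that inserting $D$ acts as $x\frac{d}{dx}$, which we denote by a prime. Let
$$P=\gw{\pt},\quad A=\gw{h,h},\quad B=\gw{h,d},\quad C=\gw{d,d},\quad \phi=\gw{D,D,D}.$$
Then
\begin{equation}\label{tableY}
\begin{array}{ll}
H\star H=3h+P, & H\star h=\pt+AH+BD,\\
H\star D=-2d+P', & H\star d=BH+CD,\\
D\star D=-2h+\phi d+P'', \qquad& D\star h=A'H+B'D,\\
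 & D\star d=\pt+B'H+C'D.
\end{array}
\end{equation}
Lemma~\ref{lines} says that $P=x^{-1}+4+x$. The series $\phi$ begins with $D^3=3$. Each of $A,B,C$ begins with $x^{-1}$, because the curves of class $(0,1)$ are the fibers of $Y\to\PP^2$, and both $h$ and $d$ push forward to a line.

Taking coefficients of $H$ and $D$ in the two identities \eqref{assoc} gives
\begin{equation}\label{ode}
\begin{array}{ll}
3A'+2B=P', \qquad& 2A-2B'=\phi B+P'',\\
3B'+2C=-P, \qquad& 2B-2C'=\phi C-P'.
\end{array}
\end{equation}
Substitution shows that one solution with the right leading terms is
\begin{equation}\label{solution}
A=x^{-1}+3+x,\qquad B=x^{-1}-x,\qquad C=x^{-1}-2+x,\qquad \phi=3\,\frac{1+x}{1-x}.
\end{equation}
(Note that $\phi B=3(x^{-1}+2+x)$ and $\phi C=3B$.)

There is no other. Suppose the series $A,B,C,x^{-1}\phi$ of two solutions agree below order $x^k$, where $k\geq0$. Let $A_*,B_*,C_*,\phi_*$ be the differences of their coefficients of $x^k$, and put $\rho=-3k/2$. Then \eqref{ode} gives
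$$B_*=\rho A_*,\qquad C_*=\rho B_*,\qquad 2A_*-(2k+3)B_*=\phi_*=2B_*-(2k+3)C_*.$$
Hence $\phi_*=\rho\phi_*$ and $(2-(2k+3)\rho)A_*=\phi_*$. As $\rho\leq0$, all four differences vanish. This proves \eqref{solution}.

Let $R:=\CC[x,x^{-1},(1-x)^{-1}]\subset\CC((x))$, and let $\HH_R$ be the $R$-span of our basis. We claim that $\HH_R$ is closed under $\star$. By \eqref{tableY}, each basis element is a $\star$-polynomial in $H,D$ over $R$. So it remains only to see that $D\star\pt$ and $H\star\pt$ lie in $\HH_R$. Modulo $RH+RD$ we have $\pt\equiv H\star h\equiv D\star d$, and the table shows that
$$D\star(H\star h)=H\star(D\star h)\quad\text{and}\quad H\star(D\star d)=D\star(H\star d)$$
lie in $\HH_R$. This proves the claim. In particular, all $3$-point invariants lie in $R$.

\section{The Change of Variables}\label{s:change}

Identify $H^*_{orb}(\X)$ and $H^*(Y)$ with one graded vector space $\HH$ by matching the classes of the same name in \eqref{basisX} and \eqref{basisY}. This preserves the pairing and extends $r^*$. Explicitly, $S_0=T_0$ and
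$$S_1=T_2,\quad S_2=i(T_2-T_1),\quad S_3=3T_4-6T_3,\quad S_4=\tfrac i2(T_4-3T_3),\quad S_5=3T_5.$$
The equation $\sum t_jT_j=\sum s_jS_j$ is then the substitution in Theorem~\ref{main}.

At $x=-1$ we have
$$P=2,\quad P''=-2,\quad A=1,\quad B'=2,\quad C=-4,\quad P'=A'=B=C'=\phi=0,$$
so \eqref{tableY} becomes \eqref{tableX}. We saw in \eqref{ring} that this table determines the ring. Hence the $3$-point invariants of $Y$ at $x=-1$ are those of $\X$.

\section{Higher Point Invariants}\label{s:higher}

The first lemma provides the analytic continuation.

\begin{lem}\label{rational}
For $n\geq3$ and $\alpha_j\in\HH_R$, the invariant $\gw{\alpha_1,\dots,\alpha_n}$ of $Y$ lies in $R$.
\end{lem}

\begin{proof}
We know the case $n=3$, so let $n\geq4$ and use induction. Let $\delta$ be $H$ or $D$, and let $\gamma,\gamma^\vee$ run over dual bases of $\HH$. By WDVV, the sum
$$\sum_{I\sqcup J=\{4,\dots,n\}}\ \sum_\gamma\ \gw{\delta,\alpha_1,\alpha_I,\gamma}\gw{\gamma^\vee,\alpha_2,\alpha_3,\alpha_J}$$
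is symmetric in $\alpha_1$ and $\alpha_2$. The terms with $I\neq\emptyset$ lie in $R$ by induction. (When $J=\emptyset$, first remove $\delta$ by the Divisor Axiom, noting that $R$ is stable under $x\frac{d}{dx}$.) Therefore
$$\gw{\delta\star\alpha_1,\alpha_2,\dots,\alpha_n}\equiv\gw{\alpha_1,\delta\star\alpha_2,\dots,\alpha_n}\pmod R.$$
Since $H$ and $D$ generate the $R$-algebra $\HH_R$, this reduces us to $\alpha_1=1$, where the invariant vanishes.
\end{proof}

By a \emph{system of invariants} on $\HH$ we mean a family of symmetric $n$-linear forms $\HH^n\to\CC$, for $n\geq3$, which satisfies \eqref{euler} and for which the formal product
$$(\alpha_1\star_t\alpha_2,\alpha_3)=\sum_{k\geq0}\frac1{k!}\gw{\alpha_1,\alpha_2,\alpha_3,t^{\otimes k}}$$
is associative with unit $1$. The invariants of $\X$ form such a system. So do those of $Y$ at $x=-1$, by Lemma~\ref{rational}, because evaluation at $-1$ is a ring homomorphism $R\to\CC$.

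\begin{lem}\label{rigid}
If two systems of invariants have the same product $\star_0$, and this product is semisimple, then they are equal.
\end{lem}

\begin{proof}
Define $\mu\alpha=(|\alpha|-\frac32)\alpha$. This operator is skew-adjoint for the pairing. Fix $v\in\HH$ and a formal variable $\tau$. For either system, let
$$V=\sum_kV_k\tau^k\qquad\text{and}\qquad U=\sum_kU_k\tau^k$$
be the operators of $\star_{\tau v}$-multiplication by $v$ and by the Euler vector $2H-\tau(\mu+\frac12)v$. For homogeneous $\alpha_1,\alpha_2$ and $k\geq1$, equation \eqref{euler} gives
$$k!\,(U_k\alpha_1,\alpha_2)=(|\alpha_1|+|\alpha_2|-2)\,\gw{\alpha_1,\alpha_2,v^{\otimes k}}.$$
This is the first of the following identities. The other two express the unit and associativity.
\begin{equation}\label{matrix}
kU_k=V_{k-1}+[V_{k-1},\mu],\qquad V_k1=0\quad(k\geq1),\qquad [V,U]=0.
\end{equation}

Write matrices in the basis of primitive idempotents of $\star_0$. This basis is orthogonal, so $\mu$ has zero diagonal. Both $U_0$ and $V_0$ are diagonal. We take $v$ general, so that $V_0$ has distinct eigenvalues. For a matrix $N$, let $\ov N$ be its block diagonal part with respect to the eigenspaces of $U_0$. Then $\ov{[N,U_0]}=0$, and $\ov{[L,N]}=[L,\ov N]$ whenever $L$ commutes with $U_0$.

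The coefficient of $\tau$ in $[V,U]=0$ is $[V_1,U_0]+[V_0,[V_0,\mu]]=0$. Hence $[V_0,[V_0,\ov\mu]]=0$. So $\ov\mu$ is diagonal, and therefore $\ov\mu=0$.

Suppose the two systems have the same $V_0,\dots,V_{k-1}$, where $k\geq1$. By \eqref{matrix} they have the same $U_0,\dots,U_k$. Let $L$ and $N$ be the differences of their $V_k$ and of their $V_{k+1}$. The coefficients of $\tau^k$ and $\tau^{k+1}$ in $[V,U]=0$ give
$$[L,U_0]=0,\qquad [N,U_0]+\bigl[L,\,V_0+[V_0,\mu]\bigr]+\frac1{k+1}\bigl[V_0,\,L+[L,\mu]\bigr]=0.$$
Take the block diagonal part of the second equation. Since $\ov\mu=0$, what remains is $\frac{k}{k+1}[L,V_0]=0$. So $L$ is diagonal. But $L1=0$ and $1$ is the sum of the basis vectors, so $L=0$.

By induction the systems have the same $V_k$ for all $k$. They therefore have the same $\gw{v^{\otimes(k+3)}}=k!\,(V_kv,v)$ for general $v$, hence for all $v$. Polarization finishes the proof.
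\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
By Section~\ref{s:change}, the invariants of $\X$ and those of $Y$ at $x=-1$ define the same product $\star_0$, namely the semisimple ring \eqref{ring}. By Lemma~\ref{rigid} they agree for all $n\geq3$. Both this equality and Lemma~\ref{rational} extend to $n<3$ and $b>0$, by inserting copies of $H$. For homogeneous insertions, which fix $b$, we have
$$\sum_a\gw{\alpha_1,\dots,\alpha_n}^{a,b}\,q_1^aq_2^b=(q_1q_2)^b\,\gw{\alpha_1,\dots,\alpha_n}\big|_{x=q_1}.$$
This is rational in $q_1$ and regular at $-1$. At $(q_1,q_2)=(-1,-q)$ it equals $q^b$ times the corresponding invariant of $\X$.
\end{proof}

The two families of integrals on which the proof in \cite{G} rests can now be read off from $\phi$. The Divisor Axiom gives $\gw{\ }^{a,0}=6/a^3$ on $Y$, and Theorem~\ref{main} gives
$$\sum_{n\geq0}\gw{S_2^{\otimes(n+3)}}^0\,\frac{s_2^n}{n!}=(-i)^3\phi(-e^{-is_2})=-3\tan(s_2/2)$$
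on $\X$.

\begin{thebibliography}{CDG}

\bibitem[AGV]{AGV} D.~Abramovich, T.~Graber and A.~Vistoli, \emph{Gromov-Witten theory of Deligne-Mumford stacks}, Amer. J. Math. 130 (2008).

\bibitem[BG]{BG} J.~Bryan and T.~Graber, \emph{The crepant resolution conjecture}, arXiv:math/0610129.

\bibitem[CIT]{CIT} T.~Coates, H.~Iritani and H.-H.~Tseng, \emph{Wall-crossings in toric Gromov-Witten theory I: crepant examples}, arXiv:math/0611550.

\bibitem[C]{C} G.~Cotti, \emph{Degenerate Riemann-Hilbert-Birkhoff problems, semisimplicity, and convergence of WDVV-potentials}, arXiv:2011.04498.

\bibitem[CDG]{CDG} G.~Cotti, B.~Dubrovin and D.~Guzzetti, \emph{Local moduli of semisimple Frobenius coalescent structures}, arXiv:1712.08575.

\bibitem[CK]{CK} D.~Cox and S.~Katz, \emph{Mirror symmetry and algebraic geometry}, Amer. Math. Soc., 1999.

\bibitem[D]{D} B.~Dubrovin, \emph{Geometry of 2D topological field theories}, arXiv:hep-th/9407018.

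\bibitem[FP]{FP} C.~Faber and R.~Pandharipande, \emph{Logarithmic series and Hodge integrals in the tautological ring}, Michigan Math. J. 48 (2000).

\bibitem[G]{G} W.~D.~Gillam, \emph{The crepant resolution conjecture for 3-dimensional flags modulo an involution}, arXiv:0708.0842.

\bibitem[HT]{HT} B.~Hassett and Y.~Tschinkel, \emph{Flops on holomorphic symplectic fourfolds and determinantal cubic hypersurfaces}, arXiv:0805.4162.

\bibitem[K]{K} J.~Koll\'ar, \emph{Rational curves on algebraic varieties}, Springer, 1996.

\bibitem[KM]{KM} M.~Kontsevich and Yu.~Manin, \emph{Gromov-Witten classes, quantum cohomology, and enumerative geometry}, Comm. Math. Phys. 164 (1994).

\bibitem[LLW]{LLW} Y.-P.~Lee, H.-W.~Lin and C.-L.~Wang, \emph{Flops, motives, and invariance of quantum rings}, Ann. of Math. 172 (2010).

\bibitem[R]{R} M.~A.~Rose, \emph{A reconstruction theorem for genus zero Gromov-Witten invariants of stacks}, arXiv:math/0605776.

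\bibitem[Wi]{Wi} P.~M.~H.~Wilson, \emph{The K\"ahler cone on Calabi-Yau threefolds}, Invent. Math. 107 (1992).

\bibitem[W]{W} J.~Wise, \emph{The genus zero Gromov-Witten invariants of $[\operatorname{Sym}^2\PP^2]$}, arXiv:math/0702219.

\end{thebibliography}

\end{document}
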